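\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On the uniqueness of static black holes of Chern-Simons gravities in $2n+1$ dimensions, without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BTZ lapse function of static Chern-Simons black holes is derived without spherical symmetry or a warped product Ansatz. In five dimensions, every analytic, static, asymptotically AdS black hole with a non-degenerate horizon of positive entropy, or of spherical topology, is the dimensionally continued BTZ black hole. In every odd dimension $d\ge5$, a smooth static black hole is determined by its horizon metric if the horizon curvature satisfies an open algebraic condition. For $d=5$ this condition says that no sectional curvature equals that of AdS. When the Lovelock tensor of the horizon is indefinite, local uniqueness is shown to fail.
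\end{abstract}

\section{Introduction}

Chern-Simons gravities (CSG) go back to Witten \cite{Witten} in three dimensions and to Chamseddine \cite{Cham} in dimensions $d=2n+1$. With unit AdS radius they admit the black holes
\begin{equation}\label{btz}
ds^2=-N\,dt^2+\frac{dr^2}{N}+r^2d\Omega_{d-2}^2,\qquad N=r^2-r_h^2,
\end{equation}
whose lapse function is that of the BTZ solution \cite{BTZ}. Tchrakian \cite{T} showed for $n=1,2,3$ that these are the only static, spherically symmetric black holes, and conjectured the same lapse function for all $n$.

Within spherical symmetry, the extension to all $n$ is contained in the solutions of Refs.~\cite{BTZ94,CTZ} and the Birkhoff theorems of Refs.~\cite{Zegers,MWR}. The classification closest to our work is that of Dotti, Oliva and Troncoso \cite{DOT} for $d=5$ and of Oliva \cite{Oliva} for all odd $d$; see also Ref.~\cite{Ray}. There the sphere is replaced by an arbitrary manifold, and the BTZ lapse is found to be compatible with any horizon metric. All of these results assume that the spacetime is a warped product over a two dimensional base.

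In Einstein gravity, Israel's theorem \cite{Israel} derives spherical symmetry from staticity. Less is known for Lovelock gravities. De Lima, Gir\~ao and Nat\'ario \cite{LGN} prove uniqueness in pure Lovelock gravity among hypersurfaces of Euclidean space obeying an ellipticity condition. Sharma and Sarkar \cite{SS} treat asymptotically flat black holes order by order in the couplings. Neither result applies to CSG, which has no Einstein limit.

The aim of the present work is to prove theorems of Israel type for CSG. We show the following.
\begin{itemize}
\item In every odd $d\ge5$, the warped product form and the BTZ lapse follow from an algebraic condition on the intrinsic curvature of the horizon. No asymptotic condition is needed (Theorem~\ref{t1}).
\item For analytic solutions in $d=5$, positive entropy or spherical horizon topology already forces the BTZ lapse. With AdS asymptotics the solution is then \eqref{btz} (Theorem~\ref{t2}).
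\item Horizons with indefinite Lovelock tensor carry static solutions that depend on an arbitrary function (Theorem~\ref{t3}).
\end{itemize}
Like Israel, we use the norm of the Killing field as a coordinate. The new ingredient is a pair of exact conservation laws, which carry information outwards from the horizon.

\section{Chern-Simons gravities in $d=2n+1$ dimensions}

We take $n\ge2$ and vanishing torsion, and we use double forms \cite{Kulkarni}. An $(a,b)$-form is a section of $\Lambda^a\otimes\Lambda^b$, and the product is the wedge product in each of the two slots. Forms of types $(a,b)$ and $(a',b')$ commute up to the sign $(-1)^{aa'+bb'}$. A symmetric tensor is a $(1,1)$-form, and its square vanishes exactly when its rank is at most one.

The Riemann tensor $R_g$ is a $(2,2)$-form, equal to $\frac12g^2$ on the unit sphere. For any metric $g$ put
\[
F(g)=R_g+\tfrac12g^2 .
\]
The field equation of CSG \cite{T,Oliva} is $F(g)^n=0$.

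Consider a static metric $g=-V^2dt^2+\ga$, where $\ga$ is a Riemannian metric on a $2n$-manifold $\Sigma$. Write
\[
F=F(\ga),\qquad S=\nabla^2V-V\ga,\qquad \vf=|\nabla V|^2-V^2-1 .
\]
Then $F(g)=F+V(dt\otimes dt)S$, and the field equation becomes
\begin{equation}\label{eom}
F^{n-1}S=0,\qquad F^n=0 .
\end{equation}

Let $D$ be the covariant exterior derivative in the first slot, and let $\iota$ be contraction with $\nabla V$ in the second slot. Each is an antiderivation for the degree in its own slot. The Bianchi identity, the Ricci identity and the definition of $\vf$ give
\begin{equation}\label{basic}
DF=0,\qquad DS=-\iota F,\qquad \iota S=\tfrac12d\vf .
\end{equation}

\begin{lemma}\label{cons}
Put $Q=F^{n-2}\left(\vf F-(n-1)S^2\right)$. For any $\ga$ and $V$,
\begin{equation}\label{ident}
DQ=2\,\iota(F^{n-1}S),\qquad \iota(F^n)=-n\,D(F^{n-1}S).
\end{equation}
Hence every solution of \eqref{eom} satisfies the conservation laws
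\begin{equation}\label{laws}
DQ=0,\qquad D(F^{n-2}S^3)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The forms $S$ and $DS$ anticommute, so $D(S^2)=2(DS)S$ and $D(S^3)=3(DS)S^2$. By \eqref{basic},
\[
2\,\iota(F^{n-1}S)=-2(n-1)F^{n-2}(DS)S+d\vf\,F^{n-1}=DQ .
\]
Also $D(F^{n-1}S)=-F^{n-1}\iota F$, which is the second identity. On a solution, multiplying $DQ=0$ by $S$ gives $2(n-1)F^{n-2}(DS)S^2=d\vf\,F^{n-1}S=0$.
\end{proof}

\subsection{Static black hole solutions}

By a \emph{static exterior} we mean a smooth solution $(\Sigma,\ga,V)$ of \eqref{eom} with these properties:
\begin{itemize}
\item $(\Sigma,\ga)$ is a connected, complete manifold with non-empty boundary, the horizon;
\item $V>0$ in the interior, while $V=0$, $dV\ne0$ and $S=0$ on $\pa\Sigma$.
\end{itemize}
The condition $dV\neq0$ is non-degeneracy of the horizon. The condition $S=0$ is required for the spacetime curvature to be bounded there. It makes $|dV|$ constant on each component of $\pa\Sigma$.

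We fix one component $B$, with induced metric $h$, and rescale $t$ so that $\vf=0$ on $B$. The exterior is \emph{analytic} if $\ga$ and $V$ are real analytic up to the boundary. It is \emph{asymptotically AdS} if one of its ends has a smooth conformal compactification in which $1/V$ is a defining function and $V^{-2}\ga$ induces a round metric on a boundary sphere $S^{2n-1}$.

The Lovelock tensor $P=P(h)$ of a metric in dimension $2n-1$ is the symmetric tensor defined by
\[
F(h)^{n-1}U=P^{ij}U_{ij}\;{\rm vol}_h\otimes{\rm vol}_h
\]
for all symmetric $U$. For $n=2$ it is the metric minus the Einstein tensor. In that case, for a unit vector $e$, the number $P(e,e)-1$ is the sectional curvature of the plane $e^\perp$.

Near $B$ put $V=\sinh\rho$, and choose coordinates $x^i$ that are constant along the gradient lines of $V$. Then
\[
\ga=\frac{d\rho^2}{1+\vf/\cosh^2\rho}+\cosh^2\!\rho\;h_\rho,\qquad
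\nabla V=w\,\pa_\rho,\qquad w=\cosh\rho+\frac{\vf}{\cosh\rho},
\]
with $h_0=h$. A subscript $T$ will denote restriction to a level set of $\rho$ in both slots, and a prime will denote $\pa_\rho$. From \eqref{basic} and $\nabla^2V=\frac12\mathcal L_{\nabla V}\ga$ we get
\begin{equation}\label{Scomp}
S_{\rho\rho}=\frac{\vf'}{2w},\qquad S_{\rho i}=\frac{\pa_i\vf}{2w},\qquad
y:=S_T=\vf\sinh\rho\;h_\rho+\tfrac12w\cosh^2\!\rho\;h_\rho' .
\end{equation}
If $D\omega=0$, and $I,J$ are tangential multi-indices, then
\begin{equation}\label{transport}
\pa_\rho\,\omega_{I;J}=\sum_{i\in I}\pm\,\pa_i\,\omega_{\rho\,I\setminus i;J}+(\Gamma\omega),
\end{equation}
where $(\Gamma\omega)$ is a linear combination of components of $\omega$ with Christoffel symbols as coefficients.

\begin{lemma}\label{lapse}
{\rm (a)} If $\vf\equiv0$ in a static exterior, then $\Sigma=[0,\infty)\times B$ and
\begin{equation}\label{family}
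g=-\sinh^2\!\rho\;dt^2+d\rho^2+\cosh^2\!\rho\;h_\rho .
\end{equation}
{\rm (b)} A metric \eqref{family} in which $h_\rho'$ has rank at most one solves the field equation if and only if $P(h_\rho)^{ij}(h_\rho')_{ij}=0$.

\noindent{\rm (c)} If an exterior \eqref{family} is asymptotically AdS, then $h_\rho$ has positive sectional curvature for large $\rho$. If in addition $h_\rho=h$ for all $\rho$, it is the black hole \eqref{btz}.
\end{lemma}

\begin{proof}
(a) The function $\rho=\operatorname{arcsinh}V$ has a unit gradient. By completeness each gradient line extends forwards indefinitely, and backwards until it meets $\pa\Sigma$. Thus $\Sigma=[0,\infty)\times\pa\Sigma$, and $\pa\Sigma=B$ by connectedness.

(b) Here $\vf=0$ and $S=\frac12\cosh^3\!\rho\,h_\rho'$, so $S^2=0$ and $Q=0$. By \eqref{ident}, $\iota(F^{n-1}S)=0$. Since $F^{n-1}S$ is symmetric in its two slots, only its tangential component $F_T^{n-1}y$ can be non-zero. The Gauss equation gives
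\begin{equation}\label{gauss}
F_T=\cosh^2\!\rho\;F(h_\rho)+(\text{a multiple of }h_\rho').
\end{equation}
As $(h_\rho')^2=0$, the equation $F_T^{n-1}y=0$ is the stated condition. Finally $F^n=0$ follows from \eqref{ident}, because $F^n$ has top degree and $dV\ne0$.

(c) The metric $V^{-2}\ga$ induces $\coth^2\!\rho\;h_\rho$ on the level sets. Up to diffeomorphisms, these metrics converge smoothly to a round one. If $h_\rho=h$ it follows that $h=r_h^2\,d\Omega^2_{d-2}$. Now put $r=r_h\cosh\rho$ and rescale $t$.
\end{proof}

We say that an algebraic curvature tensor $F$ in dimension $2n-1$ is \emph{rigid} if the equations
\begin{equation}\label{rigid}
F^{n-1}U=0,\qquad F^{n-2}U^2=\lambda F^{n-1}
\end{equation}
for a real symmetric tensor $U$ and a real number $\lambda$ force $U=0$ and $\lambda=0$. In particular $F^{n-1}\neq0$. Rigidity is an open condition, because $(\lambda,U)$ can be rescaled into the compact set $|\lambda|+|U|^2=1$. A point of $B$ is called rigid if $F(h)$ is rigid there.

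\begin{proposition}\label{prop}
{\rm (a)} For $n=2$, a point is rigid if and only if $P$ is definite there, that is, if and only if no sectional curvature at that point equals $-1$.

\noindent{\rm (b)} Let $n\geq2$ and $\nu=2n-1$. Suppose that, for some positive definite inner product $k$, the operator $F$ or $-F$ on $\Lambda^2$ is within $1/(2\nu^4)$ of the identity $\frac12k^2$ in operator norm. Then $F$ is rigid.
\end{proposition}

\begin{proof}
(a) If $P(v,v)=0$ with $v\neq0$, then $U=v\otimes v$, $\lambda=0$ solves \eqref{rigid}. Conversely let $P$ be definite. In an orthonormal frame \eqref{rigid} reads $\tr(PU)=0$ and $2\adj U=\lambda P$, where $\adj$ is the adjugate matrix. Hence $6\det U=\lambda\tr(PU)=0$. So $\adj U$ has rank at most one, which forces $\lambda=0$ and $\adj U=0$. Then $U=\pm v\otimes v$ with $P(v,v)=0$, so $U=0$.

(b) The sign of $F$ is immaterial. Regard $(a,a)$-forms as operators on $\Lambda^a$. Up to a positive combinatorial factor, which we divide out, a product of such forms is the compression of their tensor product to the antisymmetric tensors. If $\|U\|\le1$, replacing $F$ by the identity therefore changes each product in \eqref{rigid} by at most
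\[
\left(1+\frac1{2\nu^4}\right)^{n-1}-1\le\delta:=\frac1{2\nu^3}.
\]
In particular $F^{n-1}\ne0$, so it is enough to exclude $\|U\|=1$.

Let $u_i$ be the eigenvalues of $U$, with elementary symmetric functions $\sigma_1,\sigma_2$. The first equation gives $|\sigma_1|\le\nu\delta$. In the second, the normalised multiplier $\mu$ obeys $|\mu|\le(1+\delta)/(1-\delta)$, and the diagonal entries give
\[
\left|\binom{\nu-1}{2}^{-1}(\sigma_2-\sigma_1u_i+u_i^2)-\mu\right|\le\frac{2\delta}{1-\delta}.
\]
Subtracting two of these,
\[
|u_i^2-u_j^2|\le\eta:=2(\nu^2-2\nu+2)\frac{\delta}{1-\delta},\qquad\text{and}\qquad \eta+\delta<2\nu^2\delta=\frac1\nu .
\]
Thus $1-\eta\le|u_i|\le1$ for all $i$. Since $\nu$ is odd, $|\sigma_1|\ge1-\nu\eta>\nu\delta$, a contradiction.
\end{proof}

Part (b) covers all horizons of constant curvature other than $-1$, and all their $C^2$-small deformations. It also covers any horizon isometric to a strictly convex hypersurface of hyperbolic space $H^{2n}$, since then $F(h)=\frac12k^2$ with $k$ the second fundamental form.

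\begin{theorem}\label{t1}
Consider a static exterior in dimension $2n+1\ge5$. Suppose that the rigid points are dense in $B$, or that the exterior is analytic and $B$ has one rigid point. Then $\Sigma=[0,\infty)\times B$ and
\begin{equation}\label{warped}
g=-\sinh^2\!\rho\;dt^2+d\rho^2+\cosh^2\!\rho\;h .
\end{equation}
In particular the horizon is connected. If the exterior is asymptotically AdS, it is the black hole \eqref{btz}.
\end{theorem}

\begin{proof}
Let $K\subset B$ be a closed coordinate cube of rigid points. Suppose that the gradient lines from $K$ reach a level $\rho_0\ge0$, and that $\vf=0$, $y=0$ along them up to that level. This is true for $\rho_0=0$. We show that it remains true slightly beyond $\rho_0$. Put
\[
m(\rho)^2=\max_K\left(|\vf|+|y|^2\right).
\]
All constants below are uniform for $x\in K$ and $\rho$ near $\rho_0$.

\emph{Lower bound on $Q_T$.} By \eqref{Scomp} and \eqref{gauss}, $F_T=\cosh^2\!\rho_0\,F(h)$ at $\rho=\rho_0$. So $F_T$ is uniformly rigid near $\rho_0$. The tangential part of \eqref{eom} is $F_T^{n-1}y=0$. Taking $U=y$ and $\lambda=\vf/(n-1)$, compactness and scaling give
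\begin{equation}\label{lower}
m^2\le c\,\max_K|Q_T| .
\end{equation}

\emph{Upper bound on $\pa_\rho Q_T$.} Let $\pa$ stand for tangential derivatives. On a cube, the interpolation inequality \cite{Nirenberg} reads
\[
\|\pa^jf\|_{C^0}\le c\,\|f\|_{C^0}^{1-j/l}\,\|f\|_{C^l}^{j/l},\qquad 0\le j\le l .
\]
We apply it to $\vf$ with $l=4$ and to $y$ with $l=2$. The higher norms are bounded by smoothness, so
\[
\pa\vf=O(m^{3/2}),\qquad\pa^2\vf=O(m),\qquad\pa y=O(m^{1/2}).
\]
By \eqref{Scomp}, $S_{\rho i}=O(m^{3/2})$ and $\pa S_{\rho i}=O(m)$.

The components of $F^{n-1}S=0$ with an index $\rho$ in both slots express $S_{\rho\rho}F_T^{n-1}$ linearly in terms of $S_{\rho i}$ and $y$. As $F_T^{n-1}\ne0$, we get $S_{\rho\rho}=O(m)$. Hence $S=O(m)$ and $Q=O(m^2)$. Moreover, by \eqref{basic}, the mixed curvature components satisfy
\[
C:=F_{\rho i;jk}=-w^{-1}(DS)_{jk;i}=O(m^{1/2}).
\]

A component of $Q$ with one index $\rho$ in the first slot and none in the second is a sum, with smooth coefficients, of terms $\vf\,C$, $S_{\rho i}\,y$ and $y\,y\,C$. Since $\pa C$ is bounded,
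\begin{align*}
\pa(\vf\,C)&=O(m^{3/2}m^{1/2}+m^2),\\
\pa(S_{\rho i}\,y)&=O(m\cdot m+m^{3/2}m^{1/2}),\\
\pa(y\,y\,C)&=O(m\,m^{1/2}m^{1/2}+m^2).
\end{align*}
So $DQ=0$ and \eqref{transport} give $|\pa_\rho Q_T|\le c\,m^2$. Since $Q_T=0$ at $\rho_0$, \eqref{lower} now yields
\[
m(\rho)^2\le c\int_{\rho_0}^\rho m^2\,d\rho .
\]
By Gronwall's inequality, $m=0$ near $\rho_0$.

\emph{Continuation.} While $m=0$, the metric is \eqref{warped} and the gradient lines are geodesics with arc length $\rho$. By completeness they reach every finite limiting level, and there $|\nabla V|=\cosh\rho\neq0$. The step above can therefore be repeated, and \eqref{warped} holds on $[0,\infty)\times K$.

In the analytic case $\vf$ and $S$ then vanish everywhere, and Lemma~\ref{lapse}(a) and \eqref{Scomp} give \eqref{warped}.

In the smooth case we use density. By continuity, every normal geodesic from $B$ is a gradient line with $V=\sinh\rho$, and so it never returns to $\pa\Sigma$. The normal exponential map $[0,\infty)\times B\to\Sigma$ pulls $\ga$ back to $d\rho^2+\cosh^2\!\rho\,h$. It is injective because distinct gradient lines do not meet, and its image is open. The image is also closed: along a convergent sequence $\rho$ is bounded, so the foot points stay in a compact subset of $B$. Hence the map is onto.

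The last assertion is Lemma~\ref{lapse}(c).
\end{proof}

Any closed hypersurface immersed in $H^{2n}$ is strictly convex at a point farthest from a chosen origin. So the analytic case of Theorem~\ref{t1} applies to every compact horizon that admits such an isometric immersion.

\subsection{Black hole solutions in $d=5$}

For $n=2$ the second law in \eqref{laws} allows us to dispense with rigidity. The entropy of a compact horizon \cite{JM} is in this case a positive multiple of
\[
\int_B\left(2+{\rm scal}_h\right){\rm vol}_h .
\]

\begin{theorem}\label{t2}
Consider an analytic static exterior in $d=5$. Suppose that one horizon component $B$ is compact, and that it either has positive entropy or is not covered by $\mathbb R^3$. Then $\Sigma=[0,\infty)\times B$, and the metric has the form \eqref{family} with
\begin{equation}\label{null}
\operatorname{rank}h_\rho'\le1,\qquad P(h_\rho)^{ij}(h_\rho')_{ij}=0 .
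\end{equation}
If the exterior is asymptotically AdS, it is the black hole \eqref{btz}.
\end{theorem}

The topological alternative includes $S^3$, the lens spaces and $S^1\times S^2$. So there are no analytic, static, asymptotically AdS black rings or black lenses with non-degenerate horizon. Nor are there such solutions with several horizons, one of which is as in the theorem.

The proof uses two lemmas.

\begin{lemma}\label{order}
In an analytic static exterior in $d=5$, suppose that $P(h)$ has rank at least two at some point of $B$. Then $\vf\equiv0$ and $S^2\equiv0$.
\end{lemma}

\begin{proof}
Work over a coordinate patch of $B$ on which the rank is at least two, so that $\adj P\ne0$. Write $f=O(\rho^k)$ if $f/\rho^k$ is analytic. Tangential derivatives preserve this property. We know that $y=O(\rho)$ and $\vf=O(\rho)$. Suppose that
\[
\vf=\rho^k\vf_k(x)+O(\rho^{k+1})
\]
for some $k\ge1$. By \eqref{Scomp}, $S_{\rho i}=O(\rho^k)$ and $S_{\rho\rho}=O(\rho^{k-1})$.

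Every component of $Q=\vf F-S^2$ that carries an index $\rho$ is then $O(\rho^k)$. So \eqref{transport} is a linear ordinary differential system for $Q_T$, with source $O(\rho^k)$ and zero initial value. Hence $Q_T=O(\rho^{k+1})$, which in matrix form says
\begin{equation}\label{adj}
2\adj y=\rho^k\,\vf_k\,(\det h)\,P+O(\rho^{k+1}).
\end{equation}
In particular all $2\times2$ minors of $y$ are $O(\rho^k)$.

The components of $S^3$ are multiples of the $3\times3$ minors of $S$. Expanding along the row or column $\rho$, we see that those carrying an index $\rho$ are $O(\rho^{2k-1})$. So $D(S^3)=0$ and \eqref{transport} give $\det y=O(\rho^{2k})$. For $3\times3$ matrices,
\[
\adj(\adj y)=(\det y)\,y=O(\rho^{2k+1}).
\]
Comparing with \eqref{adj} at order $\rho^{2k}$ gives $\vf_k^2\adj P=0$. Hence $\vf_k=0$.

By induction, $\vf$ and $\adj y$ vanish to all orders along the patch. By \eqref{Scomp} and analyticity, $\vf$ and $S^2$ vanish on $\Sigma$.
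\end{proof}

The next lemma concerns the horizon alone. Closely related statements, based on the same Riccati equation, are due to Schmidt and Wolfson \cite{SW} and to Gorodski and Guimar\~aes \cite{GG}. We prove the version that we need.

\begin{lemma}\label{rankone}
Let $(B,h)$ be a closed connected $3$-manifold on which $P$ has rank at most one everywhere. Then ${\rm scal}_h\equiv-6$ or ${\rm scal}_h\equiv-2$, and $B$ is covered by $\mathbb R^3$.
\end{lemma}

\begin{proof}
If $P\equiv0$, then $B$ is hyperbolic. Otherwise put $p=\tr P$. On the open set $\mathcal O=\{p\ne0\}$ we have $P=p\,e\otimes e$, where $e$ is a unit vector field, defined after passing to a double cover if necessary. The equation $\operatorname{div}P=0$ gives $\nabla_ee=0$ and $\operatorname{div}(p\,e)=0$.

All planes containing $e$ have curvature $-1$. So $A=\nabla e|_{e^\perp}$ obeys $\nabla_eA+A^2=1$. In a parallel frame, the flow of $e$ for time $s$ acts on $e^\perp$ by $J(s)=\cosh s+A\sinh s$, with $A$ taken at the initial point. Therefore
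\[
\frac{p(0)}{p(s)}=\det J(s)=\tfrac14e^{2s}\det(1+A)+\tfrac14e^{-2s}\det(1-A)+{\rm const}.
\]
Thus $p$ cannot reach zero in finite time, and the flow is complete. It preserves the finite measure $|p|\,{\rm vol}_h$. Poincar\'e recurrence in both time directions forces $\det(1\pm A)=0$ almost everywhere, and hence everywhere on $\mathcal O$.

So $A$ has unit eigenvectors $e_\pm$ with eigenvalues $\pm1$, and $p$ is constant along the flow. The vectors $e_\pm$ are parallel along the flow, which stretches them by the factors $e^{\pm s}$. A flow-invariant function with bounded gradient is therefore annihilated by $e_\pm$, and is locally constant. Applied to $p$, this shows that $\mathcal O=B$.

Pass to a finite cover on which $e$ and $e_\pm$ are globally defined. The angle $\theta$ between $e_+$ and $e_-$ is flow-invariant, so it is constant. We have $[e,e_\pm]=\mp e_\pm$. The vector field $[e_+,e_-]$ is then flow-invariant and bounded, so it is parallel to $e$. Its component along $e$ is
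\[
\langle e_+,Ae_-\rangle-\langle e_-,Ae_+\rangle=-2\cos\theta .
\]
The universal cover is thus the Lie group ${\rm Sol}$ or $\widetilde{SL}(2,\mathbb R)$, and both are diffeomorphic to $\mathbb R^3$.

Let $f_1,f_2$ be the unit vectors along $e_++e_-$ and $e_+-e_-$. Then $[f_2,e]=\lambda_1f_1$, $[e,f_1]=\lambda_2f_2$ and $[f_1,f_2]=\lambda_3e$, where
\[
\lambda_1=\cot\tfrac\theta2,\qquad\lambda_2=-\tan\tfrac\theta2,\qquad\lambda_3=\lambda_1+\lambda_2 .
\]
Milnor's formula \cite{Milnor} for such a frame gives
\[
{\rm scal}_h=\sum_{i<j}\lambda_i\lambda_j-\tfrac12\sum_i\lambda_i^2=2\lambda_1\lambda_2=-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The manifolds in Lemma~\ref{rankone} have non-positive entropy and are covered by $\mathbb R^3$. So $P(h)$ has rank at least two somewhere. Lemmas~\ref{order} and \ref{lapse}(a,b) then give \eqref{family} and \eqref{null}.

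If the exterior is asymptotically AdS, $P(h_\rho)$ is positive definite for large $\rho$ by Lemma~\ref{lapse}(c). There \eqref{null} forces $h_\rho'=0$. By analyticity $h_\rho=h$ for all $\rho$, and Lemma~\ref{lapse}(c) applies.
\end{proof}

\subsection{Degenerate solutions}

Some condition on the horizon is needed in both theorems. For hyperbolic $B$, the metric $\ga=d\rho^2+\cosh^2\!\rho\,h$ has $F=0$, and \eqref{eom} leaves $V$ arbitrary. These are the known degenerate solutions \cite{MWR,Oliva}. We now show that local uniqueness also fails for an open set of horizon metrics.

\begin{theorem}\label{t3}
Let $h$ be an analytic metric in dimension $2n-1$, and suppose that $P(h)$ has eigenvalues of both signs at a point $x$. Near $x$ there is an analytic path of metrics $\hat h_s$, with $\hat h_0=h$ and $\pa_s\hat h_s\neq0$, such that \eqref{family} with $h_\rho=\hat h_{s(\rho)}$ solves the field equation for every sufficiently small smooth function $s(\rho)$. If $s$ is even and $s(0)=0$, the solution has a regular horizon with metric $h$.
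\end{theorem}

\begin{proof}
By Lemma~\ref{lapse}(b), it suffices to find a non-vanishing one-form $v_s$ with
\[
\pa_s\hat h=v\otimes v,\qquad F(\hat h)^{n-1}(v\otimes v)=0 .
\]
At $x$ there is a covector $v$ with $P(v,v)=0$ and $Pv\ne0$. The implicit function theorem extends it to an analytic one-form $v_0$ with $P(v_0,v_0)=0$. Choose a coordinate-constant one-form $\xi$ with $P(v_0,\xi)\ne0$ at $x$.

Now differentiate the second equation in $s$, using the first. Second spatial derivatives of $v$ enter $\pa_sF(\hat h)$ only through $\pa_i\pa_k(v_jv_l)$. Each such term has an undifferentiated factor $v$ in one of its slots, and so it is annihilated by the product with $v\otimes v$. The differentiated equation therefore has the form
\[
2P(v,\pa_sv)+Z(\hat h,\pa\hat h,\pa^2\hat h,v,\pa v)=0
\]
with $Z$ analytic. Introducing $q=\pa\hat h$ as a further unknown, we solve
\[
\pa_s\hat h=v\otimes v,\qquad\pa_sq=\pa(v\otimes v),\qquad\pa_sv=-\frac{Z}{2P(v,\xi)}\,\xi .
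\]
The right hand sides are analytic in $(\hat h,q,v,\pa q,\pa v)$. The Cauchy-Kovalevskaya theorem gives a solution with initial data $(h,\pa h,v_0)$. Both $q-\pa\hat h$ and $F(\hat h)^{n-1}(v\otimes v)$ are independent of $s$, so they vanish.

If $s(\rho)$ is even, $h_\rho$ is a smooth function of $\rho^2$, and the horizon is regular.
\end{proof}

Thus for $d=5$, at a point where an analytic horizon metric has $\det P\ne0$, it determines the nearby static solution if and only if $P$ is definite.

There are also complete examples. Take the Berger sphere of radius $r$ with Hopf fibres stretched by a factor $b$. Its principal sectional curvatures are $(4-3b^2)/r^2$ and, twice, $b^2/r^2$. For
\[
\tfrac13(4+r^2)<b^2<4+r^2
\]
it has indefinite $P$ and positive entropy. For each nearby left-invariant metric $\hat h$, choose a left-invariant one-form $v(\hat h)\neq0$ that is null for $P(\hat h)$ and depends analytically on $\hat h$. Then $\pa_s\hat h=v\otimes v$ is an ordinary differential equation, and the path exists on all of $S^3$.

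The choice $s=\epsilon\tanh^2\!\rho/\cosh^2\!\rho$, with $\epsilon\neq0$ small, gives an analytic static exterior with $S\not\equiv0$. It has the same horizon metric, surface gravity and conformal infinity as the squashed black hole \eqref{warped} studied in Ref.~\cite{BR}. So the round boundary in the last assertion of Theorem~\ref{t2} cannot be replaced by an arbitrary one.

\section{Summary}

The static equations of Chern-Simons gravity imply the conservation laws \eqref{laws}. The first law shows, in all odd dimensions $d\ge5$, that a rigid horizon determines the whole static exterior, which is the warped product \eqref{warped} with the BTZ lapse. Together with the second, it shows in $d=5$ that \eqref{btz} is the only analytic, static, asymptotically AdS black hole with a non-degenerate horizon of positive entropy or spherical topology. The symmetry assumed in Refs.~\cite{T,MWR,Oliva} is thereby derived for these classes of black holes.

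Two restrictions remain. First, analyticity in Theorem~\ref{t2} is a genuine hypothesis, since Theorem~\ref{t3} produces smooth solutions that are not analytic. Second, for $d\ge7$ we have not shown that the rigidity condition can be dropped for asymptotically AdS solutions.

\end{document}
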